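\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,total={6in,8in},top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Typical area-minimizing laminations]{Area-minimizing laminations of low rank are typically foliations or strictly stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every real homology class of codimension one in a closed Riemannian manifold of dimension at most $7$ is represented by an area-minimizing lamination. In a rational class the leaves are compact, and for a generic metric they are strictly stable by White's bumpy metrics theorem. In this article, we prove a theorem of this type for irrational classes. More precisely, we fix a class whose periods satisfy a mild arithmetic condition, which holds for all classes of rank two and for almost all classes of rank three. We show that for a typical metric, in the sense of Baire as well as in the sense of measure, the minimizing lamination is either a foliation or uniformly strictly stable. In the second case it has the Hausdorff dimension of a single leaf. As a corollary, on a typical Riemannian $3$-torus the minimizing lamination in almost every direction is either a foliation or a strictly stable lamination of dimension two.
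\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Area-minimizing laminations are closed unions of disjoint minimal hypersurfaces that carry a transverse measure and have the least mass in their real homology class. They generalize the Aubry--Mather sets of twist maps, and they appear in several subjects: periodic variational problems \cite{Mo86,Ba89}, least area surfaces in tori \cite{Ba90,Ng1,Ng2}, interfaces in periodic media \cite{CL01,CGN14,FM21}, and the geometry of the stable norm \cite{AB01,Bk2}.

Such a lamination may fill the manifold, in which case it is a foliation, or it may have gaps. Both possibilities occur on tori. Minimal foliations with Diophantine slope survive small smooth perturbations \cite{Mo88}, whereas a strong enough inhomogeneity opens gaps \cite{Ba87}, even in all directions at once \cite{CGN14}. Gaps are topologically generic among continuous media \cite{FM21}, and their presence has recently been characterized by a min-max invariant \cite{Ng1}. These results concern the existence of gaps. They do not say how large a lamination with gaps is, or whether its leaves are non-degenerate.

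When the leaves are compact, these questions are settled by White's theorem \cite{Wh91}: for a generic metric, a closed minimal hypersurface has no Jacobi fields, so a minimizing one is strictly stable. For one-dimensional leaves, strict stability corresponds to uniform hyperbolicity \cite{AMB92}. Le Calvez \cite{LC88} proved that the Aubry--Mather sets of a generic twist map are hyperbolic for an open and dense set of rotation numbers, and MacKay \cite{Mk87} showed that hyperbolic ones have dimension zero. The first of these results works near the rational numbers, and it says nothing about a prescribed irrational class or about almost every class.

In contrast to the compact case, the Jacobi operator of a non-compact leaf need not be Fredholm, and an irrational lamination usually has uncountably many leaves. The Sard--Smale argument of \cite{Wh91} is therefore unavailable. We know of no earlier result that gives strict stability, or even zero volume, for the lamination of a prescribed irrational class and a typical smooth metric.

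In this article, we obtain such a result. We give a criterion (Theorem~\ref{th:crit}) under which a minimizing lamination with gaps is strictly stable, uniformly over all its leaves. It consists of an arithmetic condition on the class, Hypothesis (D), and a second order condition on the stable norm, Hypothesis (Q). The latter holds for almost every metric, and this gives a bumpy metrics theorem for minimizing laminations (Theorem~\ref{th:main}). Theorem~\ref{th:size} then shows that a strictly stable lamination has the dimension of a single leaf. Corollary~\ref{cor:torus} applies these results to almost every class of a manifold with first Betti number at most three, such as the $3$-torus. Hypothesis (D) excludes the classes of rank at least four and a null set of classes of rank three. We do not know whether the theorem holds for them.

The use of the concavity of a minimal value in the perturbation goes back to Ma\~n\'e \cite{Ma96}, who derived generic uniqueness from first derivatives. Related convexity arguments give prevalence results in ergodic optimization \cite{GSZ25}; see also \cite{HKL26}. The exchange of two minimizers in Section~\ref{sec:shell} is a device from Aubry--Mather theory, and the covering argument in Section~\ref{sec:size} follows \cite{BS85,Mk87}. The main new step is to turn one second order bound on the stable norm into an estimate on every leaf.

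The article is organized as follows. Section~\ref{sec:results} contains the definitions and statements. Section~\ref{sec:general} collects three lemmas that hold for every metric. Theorem~\ref{th:crit} is proved in Section~\ref{sec:crit}, Theorem~\ref{th:main} in Section~\ref{sec:main}, and Theorem~\ref{th:size} and the corollary in Section~\ref{sec:size}. The facts that we quote from geometric measure theory are stated in the appendix.

\section{Main results}\label{sec:results}

We first define minimizing laminations, strict stability and the two hypotheses. Throughout, $M$ is a closed, connected, oriented manifold of dimension $3\le n\le 7$, all metrics are smooth, and the space of metrics has the $C^\infty$ topology. We identify $H_{n-1}(M;\Rr)$ with $H^1(M;\Rr)$ by Poincar\'e duality.

Let $a\in H^1(M;\Rr)$ be non-zero and let $\Gamma\subset\Rr$ be its group of periods. The rank $k$ of $\Gamma$ is the \textit{rank} of $a$. We fix a basis of $\Gamma$ and write $\|\gamma\|$ for word length and $|\gamma|$ for absolute value. Let $p\colon\hM\to M$ be the cover associated with the kernel of $a\colon\pi_1(M)\to\Rr$. Its deck group is $\Gamma$, acting by $x\mapsto\gamma\cdot x$. Metrics and functions on $M$ are lifted to $\hM$ without change of notation.

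\begin{defn}[Minimizer]
A \textit{primitive} of $a$ is a function $u\in BV_{\rm loc}(\hM)$ such that $u(\gamma\cdot x)=u(x)+\gamma$ for all $\gamma\in\Gamma$. Given a metric $g$, the measure $|du|$ descends to a measure $\mu_u$ on $M$. The \textit{stable norm} of $a$ is
$$\|a\|_g:=\min_u\mu_u(M),$$
and a primitive that attains the minimum is a \textit{minimizer}.
\end{defn}

Minimizers exist by compactness in $BV$, and their differentials are the mass-minimizing closed currents in the class $a$. The sets $\{u>t\}$ and $\{u\ge t\}$ will be called the \textit{level sets} of $u$ with value $t$.

\begin{defn}[Minimizing lamination]
The \textit{lamination} of a minimizer $u$ is $\lambda(u):=\operatorname{supp}\mu_u$. Its \textit{leaves} are the connected components of the boundaries of the level sets of $u$. We say that $\lambda(u)$ is a \textit{foliation} if $\lambda(u)=M$.
\end{defn}

The leaves are complete minimal hypersurfaces, each of them is mapped injectively by $p$, and their images partition $\lambda(u)$; see Lemma~\ref{lem:levels}. For a minimal hypersurface $\Sigma$ with unit normal $\nu$, put $q=|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)$ and
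$$Q(\varphi,\psi)=\int_\Sigma\langle\nabla\varphi,\nabla\psi\rangle-q\varphi\psi,\qquad Q(\varphi)=Q(\varphi,\varphi).$$

\begin{defn}[Strict stability]
We say that $\lambda(u)$ is \textit{strictly stable}, with constant $\kappa>0$, if $Q(\varphi)\ge\kappa\int_\Sigma\varphi^2$ for every leaf $\Sigma$ and every compactly supported Lipschitz function $\varphi$ on $\Sigma$.
\end{defn}

\begin{defn}
The class $a$ satisfies \textit{Hypothesis (D)} if there are $\tau_0<9/4$ and arbitrarily large integers $m$ such that
\begin{equation}\tag{D}
|\gamma|\ge m^{-\tau_0}\quad\text{for all }\gamma\in\Gamma\text{ with }0<\|\gamma\|\le m .
\end{equation}
\end{defn}

\begin{rem}\label{rem:D}
The inequality is required only along a sequence of scales. It holds for every class of rank one. It also holds for every class of rank two, including the Liouville ones: take $m+1$ to be a continued fraction denominator of the ratio of the two basic periods. In rank three it can fail only if the two ratios of the basic periods form a singular pair in the sense of Khintchine. Such pairs form a set of Hausdorff dimension $4/3$ in $\Rr^2$ \cite{Ch11}. By the pigeonhole principle, (D) implies $k\le3$.
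\end{rem}

\begin{defn}
Given a metric $g$ and $F\in C^\infty(M)$, let
$$\Phi(s):=\min_u\int_Me^{sF}\,d\mu_u,$$
which is the stable norm of $a$ for the metric $e^{2sF/(n-1)}g$. We call $F$ a \textit{regular direction} for $(g,a)$ if
\begin{equation}\tag{Q}
\liminf_{s\to0}\frac{\Phi(s)+\Phi(-s)-2\Phi(0)}{s^2}>-\infty .
\end{equation}
The pair $(g,a)$ satisfies \textit{Hypothesis (Q)} if the regular directions are dense in $C^1(M)$.
\end{defn}

Our first result is the following criterion.

\begin{thm}\label{th:crit}
Suppose that $a$ satisfies (D) and $(g,a)$ satisfies (Q). Then all minimizers have the same lamination $\lambda$. If $\lambda$ is not a foliation, there are $\kappa>0$ and a neighbourhood of $g$ such that, for every metric in this neighbourhood, every minimizing lamination in the class $a$ is strictly stable with constant $\kappa$.
\end{thm}

Here is the plan of the proof. If there is a gap, some function $F$ increases across all the leaves, and the weight $e^{sF}$ pushes them all to the same side. Hypothesis (Q) limits their response to this force. Hypothesis (D) shows that a slab of leaves of transverse measure $N^{-\tau}$ embeds in $M$ over a ball of radius comparable to $N$, so the response can be tested on this slab alone. We deduce that the slab is extremely thin along some sphere. Inside that sphere the whole slab can then be replaced, at almost no cost, by any one of its leaves. This transfers the bound on the response to every individual leaf, where it is incompatible with a bounded positive Jacobi field.

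A subset of $C^\infty(M)$ is \textit{prevalent} if its complement is shy in the sense of \cite{HSY92}. We use three facts from that paper. A Borel set that meets every line parallel to a fixed vector in a Lebesgue null set is shy, countable unions of shy sets are shy, and prevalent sets are dense.

\begin{thm}\label{th:main}
Suppose that $a$ satisfies (D), and let $\mathcal G_a$ be the set of metrics for which every minimizing lamination in the class $a$ is either a foliation or strictly stable. Then:
\begin{enumerate}
\item[(i)] for every metric $g_0$, the set $\{f\in C^\infty(M):e^{2f}g_0\in\mathcal G_a\}$ is prevalent;
\item[(ii)] $\mathcal G_a$ is residual in the space of metrics;
\item[(iii)] if $a$ is not represented by a nowhere vanishing closed $1$-form, then for an open and dense set of metrics every minimizing lamination in the class $a$ is strictly stable.
\end{enumerate}
\end{thm}

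The next result needs neither hypothesis. It shows in particular that the two alternatives above exclude each other.

\begin{thm}\label{th:size}
If $\lambda(u)$ is strictly stable, then for small $r$ its $r$-neighbourhood has volume at most $Cr\,|\log r|^k$. In particular, $\lambda(u)$ has Hausdorff and box dimension $n-1$. Moreover, outside a null set $u$ takes its values in finitely many cosets of $\Gamma$.
\end{thm}

\begin{cor}\label{cor:torus}
Suppose that $b_1(M)\le3$, for instance $M=\Tt^3$, and let $g_0$ be any metric. For a prevalent $f\in C^\infty(M)$ and Lebesgue almost every class $a$, the minimizing lamination of $e^{2f}g_0$ in the class $a$ is either a foliation, or is strictly stable and has Hausdorff dimension $n-1$.
\end{cor}

\section{Minimizing laminations in arbitrary metrics}\label{sec:general}

In this section $g$ is any metric. We write $B_r(x)$ for balls in $\hM$. The letters $c$ and $C$ denote positive constants that may change from line to line. Since $\Gamma\cong\mathbb Z^k$ acts cocompactly, $\vol B_r(x)\le Cr^k$ for $r\ge1$.

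Given a primitive $u$ and an interval $I=(t_-,t_+)$ of length $\delta$, set
\begin{equation}\label{eq:U}
U:=\frac1\delta\int_I\mathbf 1_{\{u>t\}}\,dt,\qquad \Omega:=\{t_-<u<t_+\}.
\end{equation}
We call $\Omega$ the \textit{slab} of $I$.

\begin{defn}
Let $D\subset\hM$ be bounded and open. The pair $(I,D)$ is \textit{free} if $|\gamma|\ge\delta$ for every $\gamma\neq0$ such that $\gamma\cdot D$ meets $D$.
\end{defn}

If $(I,D)$ is free, then $p$ is injective on $\Omega\cap D$, and so
\begin{equation}\label{eq:vol}
\vol(\Omega\cap D)\le\vol(M).
\end{equation}

\begin{lem}\label{lem:local}
Let $\rho>0$ be continuous on $M$, and suppose that $\int\rho\,d\mu_u\le\int\rho\,d\mu_{u'}+\ee$ for every primitive $u'$. If $(I,D)$ is free and $v-U$ is a $BV$ function with compact support in $D$, then
$$\delta\int_D\rho\,|dU|\le\delta\int_D\rho\,|dv|+\ee .$$
\end{lem}

\begin{proof}
Write $f^\gamma(x)=f((-\gamma)\cdot x)$. Then $u'=u+\delta\sum_\gamma(v-U)^\gamma$ is a primitive, and $U^\gamma$ is the function \eqref{eq:U} of the interval $I+\gamma$. For each $x$, the intervals $I+\gamma$ with $x\in\gamma\cdot D$ are pairwise disjoint. By the coarea formula,
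$$\Big|du-\delta\sum_\gamma\mathbf 1_{\gamma\cdot D}\,dU^\gamma\Big|\le|du|-\delta\sum_\gamma\mathbf 1_{\gamma\cdot D}\,|dU^\gamma| .$$
Hence $|du'|\le|du|+\delta\sum_\gamma\mathbf 1_{\gamma\cdot D}\big(|dv^\gamma|-|dU^\gamma|\big)$. Multiply by $\rho$ and integrate over a fundamental domain.
\end{proof}

The next lemma is known \cite{AB01,CGN14,Bk1}. We include its short proof. Minimizing sets are defined in the appendix.

\begin{lem}\label{lem:levels}
Let $u$ be a minimizer. Its level sets are minimizing, $u$ is locally bounded, and $\hl:=p^{-1}(\lambda(u))$ is the union of the leaves. Two leaves are equal or disjoint, and $p$ is injective on each leaf.
\end{lem}

\begin{proof}
For fixed $D$, the pair $(I,D)$ is free when $\delta$ is small, and then $U$ has least gradient in $D$ by Lemma~\ref{lem:local}. Let $\delta\to0$ with $I=(t,t+\delta)$ or $I=(t-\delta,t)$. By Theorem~\ref{th:gmt}(a), the level sets are minimizing.

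If the boundary of a level set with value $t$ meets $B_1(x)$, then by Theorem~\ref{th:gmt}(b) both $\{u\ge t\}$ and $\{u\le t\}$ occupy a definite volume in $B_2(x)$. Thus $|t|\le C\|u\|_{L^1(B_2(x))}$, and $u$ is locally bounded.

If $x\notin\hl$, then $u$ is constant near $x$ and no leaf contains $x$. If $x\in\hl$, boundaries of level sets accumulate at $x$. A monotone subsequence of these sets converges to a level set, whose boundary contains $x$ by Theorem~\ref{th:gmt}(c). Leaves are equal or disjoint by Theorem~\ref{th:gmt}(d). Finally, if a leaf $\Sigma$ with value $t$ meets $\gamma\cdot\Sigma$, then it lies in the boundaries of level sets with values $t+j\gamma$ for all $j\in\mathbb Z$. This forces $\gamma=0$.
\end{proof}

Limits of leaves of nearby metrics may lie inside the gaps of $\lambda(u)$. To include them, let $\mathscr E(u)$ be the family of minimizing sets $E$ such that
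$$\{u>t_0\}\subset E\subset\{u\ge t_0\}\quad\text{for some }t_0\in\Rr .$$
On the boundary of a minimizing set, $\nu$ always denotes the inner unit normal.

\begin{lem}\label{lem:force}
Let $u$ be a minimizer and let $E\in\mathscr E(u)$.
\begin{enumerate}
\item[(i)] If $\lambda(u)=M$, then $a$ is represented by a nowhere vanishing closed $1$-form.
\item[(ii)] If $\lambda(u)\ne M$, there is $F\in C^\infty(M)$ with $dF(\nu)>1$ on $\hl\cup\partial E$. The same holds for every function that is $C^1$-close to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The level sets and the translates $\gamma\cdot E$ form a family that is totally ordered by inclusion. Let $\Lambda$ be the union of their boundaries. Near a point outside $\hl$ the function $u$ is constant, so at most one $\partial(\gamma\cdot E)$ is present there. Hence $\Lambda$ is closed. By Theorem~\ref{th:lam}, $\Lambda$ is a lamination and $\nu$ extends to a $\Gamma$-invariant Lipschitz vector field $Z$. Let $\phi_t$ be its flow. An orbit meets the boundary of each set of the family at most once, and it crosses inwards. Let $u^-\le u^+$ be the essential lower and upper limits of $u$.

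\medskip
\noindent Claim A. There is $c>0$ such that $u^-(\phi_1y)-u^+(y)\ge c$ whenever $\phi_{[0,1]}y\subset\hl$.
\medskip

Each point of such a segment lies on the boundary of a level set, and there are only two level sets with a given value. So the interior of the segment meets the boundaries of level sets with two different values $t_1<t_2$. Then $u\le t_1$ near $y$ and $u\ge t_2$ near $\phi_1y$. The difference in the claim is therefore positive. It is also lower semicontinuous and $\Gamma$-invariant, and the set of admissible $y$ is compact modulo $\Gamma$. This proves the claim.

To prove (i), let $h$ be a smooth primitive. Since $u-h$ is bounded, Claim A gives $T$ with $h\circ\phi_T-h\ge1$ everywhere. The Lipschitz primitive $\bar h=\frac1T\int_0^Th\circ\phi_t\,dt$ satisfies $d\bar h(Z)\ge1/T$ almost everywhere. Mollifying $\bar h-h$ on $M$ gives a smooth primitive without critical points.

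\medskip
\noindent Claim B. If $\lambda(u)\neq M$, no forward orbit of $Z$ is contained in $\Lambda$.
\medskip

Suppose that one is. Its $\omega$-limit set in $M$ then yields a complete orbit in $\Lambda$. This orbit avoids $\Lambda\setminus\hl$, which consists of isolated hypersurfaces transverse to $Z$. Thus the closed set $W$ of points whose complete orbit lies in $\hl$ is not empty.

Let $\Sigma$ be a leaf with value $t$ that meets $W$. For $t'>t$, let $\Sigma(t')$ be the set of points of $\Sigma$ whose forward orbit stays in $\hl$ until it reaches the closure of $\{u>t'\}$. By Claim A the time needed is locally bounded, so $\Sigma(t')$ is closed, and it contains $\Sigma\cap W$. It is also open in $\Sigma$. Indeed, in a flow box the plaques met by an orbit segment contained in $\hl$ form an interval, so they fill the region between the first and the last of them. A nearby orbit starting on the first plaque stays in this region until it reaches the last one. Hence $\Sigma(t')=\Sigma$ for all $t'$. As $u$ is locally bounded, every forward orbit from $\Sigma$ stays in $\hl$. The same argument applies to backward orbits, so $\Sigma\subset W$.

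Thus $W$ is a union of leaves and is invariant under a transverse flow. It is therefore open, so $W=\hM$, which is a contradiction.

\medskip
To prove (ii), choose a smooth $b\ge0$ on $M$ whose zero set is $p(\Lambda)$. By Claim B and compactness, there is $T$ such that $\int_0^Tb\circ\phi_t\,dt>0$ everywhere. After multiplying $b$ by a constant, this integral is at least $T$. The Lipschitz function
$$F_0=-\int_0^T(1-t/T)\,(1-b)\circ\phi_t\,dt$$
satisfies, almost everywhere,
$$dF_0(Z)=1-b-\frac1T\int_0^T(1-b)\circ\phi_t\,dt\ \ge\ 1-b .$$
Since $Z$ is continuous, a mollification of $2F_0$ has derivative greater than $1$ along $Z$ on the compact set $p(\Lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{th:crit}}\label{sec:crit}

Throughout this section, $a$ satisfies (D), $(g,a)$ satisfies (Q), and $u$ is a minimizer.

\subsection{A consequence of Hypothesis (Q)}

Let $F$ be a regular direction. The function $\ee(s)=\int e^{sF}d\mu_u-\Phi(s)$ is non-negative, and (Q) gives $\ee(s)+\ee(-s)=O(s^2)$. Hence $\ee(s)=O(s^2)$. It follows that $\int F\,d\mu_u=\Phi'(0)$. By density of the regular directions, $\mu_u$ does not depend on $u$, which is the first assertion of the theorem.

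Since $1+sF=e^{sF}(1+O(s^2))$, it also follows that there are $K,s_0>0$ such that, for $|s|\le s_0$, we have $1+sF>0$ and
\begin{equation}\label{eq:almost}
\int(1+sF)\,d\mu_u\le\int(1+sF)\,d\mu_{u'}+Ks^2\quad\text{for every primitive }u'.
\end{equation}
The next lemma says that two competitors of almost minimal area have almost the same integral of $F$.

\begin{lem}\label{lem:two}
Let $(I,D)$ be free, and let $v^\pm-U$ be $BV$ functions with compact support in $D$. Let $\sigma^\pm\ge|dv^\pm|$ be measures on $D$ with $\sigma^\pm(D)\le|dU|(D)+\ee$. If
$$0\le\Theta\le\int_DF\,d(\sigma^+-\sigma^-)\qquad\text{and}\qquad\delta\Theta\le4Ks_0,$$
then $\delta\Theta^2\le16K\ee$.
\end{lem}

\begin{proof}
For $0\le s\le s_0$, apply Lemma~\ref{lem:local} to $v^+$ with $\rho=1-sF$, and to $v^-$ with $\rho=1+sF$. By \eqref{eq:almost}, the sum of the two inequalities gives $s\delta\Theta\le2\delta\ee+2Ks^2$. Take $s=\delta\Theta/(4K)$.
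\end{proof}

\subsection{A growth lemma}

Fix $\tau$ with $\max\{2,\tau_0\}<\tau<9/4$. An \textit{$N$-profile} is a piecewise linear, $1$-Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[N,\infty)$. We write $\chi'$ for its right derivative.

\begin{lem}\label{lem:growth}
There is $\alpha>0$ such that the following holds for every $C_0$ and all $N\ge N_0(C_0)$. Let $r,w\ge0$ be measurable functions on a measure space, and suppose that
\begin{enumerate}
\item[(i)] $\int_{\{r<N+1\}}w\le C_0$;
\item[(ii)] $w(y)\le C_0\int_{\{|r-r(y)|<1\}}w$ whenever $r(y)<N$;
\item[(iii)] for every $N$-profile $\chi$,
$$N^{-\tau}\Big(\int\chi(r)\,w\Big)^2\le C_0\int\chi'(r)^2w^2+C_0\int_{\{0<\chi(r)<1\}}w^3 .$$
\end{enumerate}
Then $\int_{\{r<1\}}w\le\exp(-N^\alpha)$.
\end{lem}

\begin{proof}
Choose $\beta$ with $\tau-2<\beta<1/4$. Put $\ell=\lfloor N^\beta\rfloor$, $J=\lfloor N/\ell\rfloor$ and
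$$V_j=\int_{\{r<j\ell\}}w,\qquad b_j=V_{j+1}-V_j\qquad(1\le j<J).$$
Fix $j$. For the $\ell-2$ integers $i$ with $j\ell+1\le i\le(j+1)\ell-2$, let $m_i$ be the integral of $w$ over $\{i-1\le r<i+2\}$. Then $\sum m_i\le3b_j$, and (ii) gives $w\le C_0m_i$ on $\{i\le r<i+1\}$.

At least half of these $i$ satisfy $m_i\le6b_j/(\ell-2)$. Let $\chi$ decrease from $1$ to $0$ with the same slope on each of the corresponding intervals $[i,i+1]$, and be constant on the intervals in between. The slope has size at most $2/(\ell-2)$. Therefore
$$\int\chi'(r)^2w^2\le Cb_j^2\ell^{-3},\qquad\int_{\{0<\chi(r)<1\}}w^3\le C\sum m_i^3\le Cb_j^3,$$
and (iii) yields
$$N^{-\tau}V_j^2\le Cb_j^2\,(\ell^{-3}+b_j).$$
By (i), at most $C_0\ell^3$ indices $j$ have $b_j>\ell^{-3}$. Since $\beta<1/4$, this number is $o(J)$. For all the other indices,
$$V_{j+1}\ge\big(1+c\,\ell^{3/2}N^{-\tau/2}\big)V_j .$$
As $\ell^{3/2}N^{-\tau/2}<1$, we obtain
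$$V_1\le C_0\exp\big(-cJ\ell^{3/2}N^{-\tau/2}\big)\le C_0\exp\big(-cN^{(2+\beta-\tau)/2}\big).$$
Any $\alpha$ with $0<\alpha<(2+\beta-\tau)/2$ will do.
\end{proof}

\subsection{Slabs are thin along a sphere}\label{sec:shell}

In this subsection and the next, we assume that $\lambda(u)\neq M$, and we fix $E\in\mathscr E(u)$ and $x\in\partial E$. Put $d=\dist(\cdot,x)$. By Lemma~\ref{lem:force} and (Q), there is a regular direction $F$ with
\begin{equation}\label{eq:F}
dF(\nu)>1\quad\text{on }\hl\cup\partial E .
\end{equation}
Constants may depend on $F$, but not on the scale $N$.

Fix $\varepsilon>0$, small in terms of $g$ and $F$. Let $\eta$ be given by Lemma~\ref{lem:graph}, and fix an integer $J_0>\vol(M)/\eta$. For an integer $N$, set
$$\delta=N^{-\tau},\qquad D=B_{(4J_0+3)N}(x).$$
If $\gamma\cdot D$ meets $D$, then $\|\gamma\|\le C_1N$ for a constant $C_1$. Take $N=\lfloor m/C_1\rfloor$ with $m$ as in (D). Since $\tau>\tau_0$, we have $\delta\le m^{-\tau_0}$ when $m$ is large. So there are arbitrarily large $N$ such that $(I,D)$ is free for every interval $I$ of length $\delta$. From now on $N$ is such an integer, and it is large.

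\begin{prop}\label{prop:shell}
For every interval $I$ of length $\delta$ there is $R\in[4N,4J_0N]$ such that
$$\vol\big(\Omega\cap\{|d-R|<1/2\}\big)\le C\exp(-N^\alpha).$$
\end{prop}

\begin{proof}
The shells $\{|d-4jN|<2N\}$, $1\le j\le J_0$, are disjoint and contained in $D$. By \eqref{eq:vol}, one of them meets $\Omega$ in volume less than $\eta$. Let $R=4jN$ be its middle radius, and put $r=|d-R|$ and
$$\Sigma=\partial\{u>t_-\}\cap\{r<2N-2\}.$$
By Lemma~\ref{lem:graph}, over $\Sigma$ the boundary of $\{u\ge t_+\}$ is the normal graph of a function $w$, and for $t\in I$ the boundary of $\{u>t\}$ is the graph of a function $w_t$. They satisfy
$$0\le w_t\le w\le\varepsilon,\qquad|\nabla w|+|\nabla w_t|\le Cw,$$
and $\Omega$ is the region between $\Sigma$ and the graph of $w$. Conditions (i) and (ii) of Lemma~\ref{lem:growth} hold for $r$ and $w$ on $\Sigma$, by \eqref{eq:vol} and Lemma~\ref{lem:graph}. If (iii) also holds, then $\int_{\{r<1\}}w\le\exp(-N^\alpha)$ and the proposition follows.

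To check (iii), let $\zeta=\chi(r)$ for an $N$-profile $\chi$, and put
$$\ee=\int_\Sigma w^2|\nabla\zeta|^2+\int_{\{0<\zeta<1\}}w^3 .$$
Write $A(z)$ for the area of the graph of $z$ over $\Sigma$.

\medskip
\noindent Claim A. If $z_0,z_1\in\{0,w_t,w\}$ and $z=z_0+\zeta(z_1-z_0)$, then $A(z)\le A(z_0)+C\ee$.
\medskip

Let $f=z_1-z_0$ and $z'=z_1-\zeta f$. The graph of $z_1$ is part of a minimizing boundary, so $A(z')\ge A(z_1)$. Hence
$$A(z)-A(z_0)\le A(z)+A(z')-A(z_0)-A(z_1).$$
The integrand on the right vanishes almost everywhere on $\{\zeta=0\}\cup\{\zeta=1\}$. By \eqref{eq:area}, the right side differs by at most $C\ee$ from
\begin{align*}
\tfrac12\big(Q(z)+Q(z')-Q(z_0)-Q(z_1)\big)&=-Q\big(\zeta f,(1-\zeta)f\big)\\
&=\int_\Sigma f^2|\nabla\zeta|^2-Q\big(f,\zeta(1-\zeta)f\big).
\end{align*}
The function $\varphi=\zeta(1-\zeta)f$ satisfies $|\varphi|+|\nabla\varphi|\le Cw\,\mathbf 1_{\{0<\zeta<1\}}$ almost everywhere. Applying \eqref{eq:weak} to $z_0$ and $z_1$, we get $|Q(f,\varphi)|\le C\ee$. This proves the claim.

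\medskip
We now push all the leaves of the slab to its top, and then to its bottom. Set
$$z_t^+=w_t+\zeta(w-w_t),\qquad z_t^-=(1-\zeta)w_t,$$
so that $z_t^+-z_t^-=\zeta w$. Write $A_F(z)$ for the integral of $F$ over the graph of $z$.

\medskip
\noindent Claim B. $A_F(z_t^+)-A_F(z_t^-)\ge\frac12\int_\Sigma\zeta w-C\sqrt{\ee}$.
\medskip

By \eqref{eq:area}, the integrand of $A_F$ has derivative $dF(\nu)+O(|z|+|\nabla z|)$ with respect to $z$, and derivative $O(|z|+|\nabla z|)$ with respect to $\nabla z$. Along the segment from $z_t^-$ to $z_t^+$ we have $|z|+|\nabla z|\le Cw$. Also $|\nabla(\zeta w)|\le w|\nabla\zeta|+C\zeta w$. By \eqref{eq:F}, the difference is therefore at least
$$(1-C\varepsilon)\int_\Sigma\zeta w-C\int_\Sigma w^2|\nabla\zeta| .$$
Since $\varepsilon$ is small and $\int_\Sigma w^2\le C$, the claim follows from the Cauchy--Schwarz inequality.

\medskip
Let $G_t^\pm$ be the set obtained from $\{u>t\}$ by replacing the graph of $w_t$ with the graph of $z_t^\pm$. On $D$, define
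$$v^\pm=\frac1\delta\int_I\mathbf 1_{G_t^\pm}\,dt,\qquad\sigma^\pm=\frac1\delta\int_I|d\mathbf 1_{G_t^\pm}|\,dt .$$
By Claim A and the coarea formula, $\sigma^\pm(D)\le|dU|(D)+C\ee$. Put $\Theta=\frac12\int\zeta w-C\sqrt\ee$, with the constant of Claim B. It is bounded above independently of $N$. If $\Theta\ge0$, Lemma~\ref{lem:two} gives $\delta\Theta^2\le C\ee$. Whatever the sign of $\Theta$, we conclude that $\delta(\int\zeta w)^2\le C\ee$. Since $|\nabla\zeta|\le|\chi'(r)|$ almost everywhere, this is condition (iii).
\end{proof}

\subsection{There are no bounded positive Jacobi fields}

\begin{prop}\label{prop:jacobi}
There is no $C^2$ function $\psi$ on $\partial E$ such that $0\le\psi\le1$, $\psi(x)=1$ and $\Delta\psi+q\psi=b\psi$ for a constant $b\ge0$.
\end{prop}

\begin{proof}
Suppose that $\psi$ exists. By interior elliptic estimates,
\begin{equation}\label{eq:psi}
|\nabla\psi|\le C,\qquad\psi(y)\le C\int_{\partial E\cap B_1(y)}\psi .
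\end{equation}
Since $k\le3$, the area of $\partial E\cap B_{N+1}(x)$ is at most $CN^3$.

Let $I$ be the interval of length $\delta$ centred at the value $t_0$ of $E$. Then $U=\mathbf 1_E$ outside $\Omega$. Take $R$ from Proposition~\ref{prop:shell}. Let $\omega\colon\hM\to[0,1]$ be a $1$-Lipschitz function equal to $1$ on $\{d\le R-1/2\}$ and to $0$ on $\{d\ge R+1/2\}$. Then
$$\theta:=\int_\Omega|\nabla\omega|\le C\exp(-N^\alpha).$$
Comparing the least gradient function $\mathbf 1_E$ with $\omega U+(1-\omega)\mathbf 1_E$, we obtain
\begin{equation}\label{eq:swap}
\int\omega\,|d\mathbf 1_E|\le\int\omega\,|dU|+\theta .
\end{equation}

Let $\zeta=\chi(d)$ for an $N$-profile $\chi$, and put $\xi=N^{-7}$. Let $G^-=E$, and let $G^+$ be obtained from $E$ by replacing $\partial E$ with the normal graph of $\xi\zeta\psi$. These two sets differ only in $B_{N+1}(x)$, where $\omega=1$. On $D$, define
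$$v^\pm=\omega\mathbf 1_{G^\pm}+(1-\omega)U,\qquad\sigma^\pm=\omega\,|d\mathbf 1_{G^\pm}|+(1-\omega)|dU|+\mathbf 1_\Omega|\nabla\omega|\vol .$$
Then $v^\pm-U$ has compact support in $D$ and $\sigma^\pm\ge|dv^\pm|$. By \eqref{eq:swap},
$$\sigma^-(D)\le|dU|(D)+2\theta .$$
Integration by parts gives $Q(\zeta\psi)=\int\psi^2|\nabla\zeta|^2-b\int\zeta^2\psi^2$. Hence, by \eqref{eq:area},
$$\sigma^+(D)-\sigma^-(D)\le\xi^2\int\psi^2|\nabla\zeta|^2+C\xi^3N^3 .$$
By \eqref{eq:psi} we have $\int\zeta\psi\ge c$. So \eqref{eq:area} and \eqref{eq:F} give
$$\int F\,d(\sigma^+-\sigma^-)\ge\xi\int\zeta\psi-C\xi^2N^3\ge\frac\xi2\int\zeta\psi .$$
The last quantity is at most $C\xi N^3$, so Lemma~\ref{lem:two} applies. After division by $\xi^2$, it yields
$$N^{-\tau}\Big(\int\zeta\psi\Big)^2\le C\int\psi^2|\nabla\zeta|^2+CN^{-4}+CN^{14}\theta .$$
The left side is at least $cN^{-9/4}$, so the last two terms can be absorbed when $N$ is large.

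Thus $r=d$ and $w=N^{-3}\psi$ satisfy the three conditions of Lemma~\ref{lem:growth} on $\partial E$, with $C_0$ independent of $N$. It follows that
$$1=\psi(x)\le C\int_{\partial E\cap B_1(x)}\psi\le CN^3\exp(-N^\alpha),$$
which is false for large $N$.
\end{proof}

\subsection{End of the proof}

Suppose that $\lambda\ne M$ and that the conclusion of Theorem~\ref{th:crit} fails. Then there are metrics $g_i\to g$, minimizers $u_i$ for $g_i$, level sets $E_i$ of $u_i$, components $\Sigma_i$ of $\partial E_i$, and compactly supported functions $\varphi_i$ on $\Sigma_i$ with $Q(\varphi_i)<\frac1i\int\varphi_i^2$.

Fix $y_i\in\Sigma_i$. Let $P_i=\varepsilon_i\dist(\cdot,y_i)$, where $0<\varepsilon_i<1/i$ is so small that the bottom $\kappa_i$ of the spectrum of $-\Delta-q+P_i$ on $\Sigma_i$ is less than $1/i$. We have $\kappa_i\ge0$ because $\Sigma_i$ is stable. Since $\Sigma_i$ is properly embedded, $P_i$ is proper, and so $\kappa_i$ is an eigenvalue with a positive eigenfunction $\psi_i\in L^2$. As $\Delta\psi_i\ge-C\psi_i$, local estimates show that $\psi_i$ tends to zero at infinity. Normalize it by $\max\psi_i=\psi_i(x_i)=1$. At $x_i$ we have $\Delta\psi_i\le0$, and hence $P_i(x_i)\le q(x_i)+\kappa_i\le C$.

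After applying deck transformations and passing to a subsequence, $x_i\to x$. Adding a constant to $u_i$, we may assume that $E_i$ has value $0$. Both $\{u_i\ge0\}$ and $\{u_i\le0\}$ occupy a definite volume in $B_1(x_i)$. So the Poincar\'e inequality shows that the $u_i$ are bounded in $BV_{\rm loc}$. A subsequence converges to a primitive $u$. It is a minimizer for $g$, by lower semicontinuity and because $\|a\|_{g_i}\to\|a\|_g$. In particular $\lambda(u)=\lambda\ne M$.

By Theorem~\ref{th:gmt}(c), we may also assume that $E_i$ converges to a minimizing set $E$ with $x\in\partial E$. We have $\{u>0\}\subset E\subset\{u\ge0\}$, so $E\in\mathscr E(u)$. Along a further subsequence, $P_i-\kappa_i$ converges locally uniformly to a constant $b\ge0$. By Schauder estimates, $\psi_i$ converges to a solution of $\Delta\psi+q\psi=b\psi$ on the component of $\partial E$ through $x$, with $0\le\psi\le1=\psi(x)$. Extended by zero to the other components, $\psi$ contradicts Proposition~\ref{prop:jacobi}. \qed

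\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Fix a countable set $\mathcal D\subset C^\infty(M)$ that is dense in $C^1(M)$.

\begin{lem}\label{lem:ae}
For every $g$, $a$ and $F$, the function $F$ is a regular direction for $(e^{2tF}g,a)$ for Lebesgue almost every $t\in\Rr$.
\end{lem}

\begin{proof}
For $s$ in a bounded interval, the minimum that defines $\Phi(s)$ may be restricted to primitives with $\mu_u(M)\le C$. For these, the functions $s\mapsto\int e^{sF}d\mu_u$ have uniformly bounded second derivatives. Hence $\Phi(s)-Cs^2$ is concave on the interval, for a suitable $C$, and $\Phi$ has a second order expansion at almost every point. The function that replaces $\Phi$ for the metric $e^{2tF}g$ is $s\mapsto\Phi((n-1)t+s)$.
\end{proof}

For $F\in\mathcal D$, let $S_F$ be the set of $f$ such that $F$ is not a regular direction for $(e^{2f}g_0,a)$. It is a Borel set, because the stable norm is continuous in the metric. By Lemma~\ref{lem:ae}, it meets every line parallel to $F$ in a null set. Therefore $\bigcup_{F\in\mathcal D}S_F$ is shy. Outside this union (Q) holds, and Theorem~\ref{th:crit} gives (i).

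In particular, the metrics satisfying (Q) are dense. Let $\mathcal O$ be the interior of the set of metrics for which every minimizing lamination in the class $a$ is strictly stable. Let $(O_j)$ be a countable basis of non-empty open subsets of $M$, and let $\mathcal C_j$ be the set of metrics having a minimizer $u$ with $\mu_u(O_j)=0$.

Suitably normalized minimizers of converging metrics subconverge to a minimizer of the limit. So $\mathcal C_j$ is closed. By Theorem~\ref{th:crit}, the closed set $\mathcal C_j\setminus\mathcal O$ contains no metric satisfying (Q), and hence it is nowhere dense. A metric outside $\bigcup_j(\mathcal C_j\setminus\mathcal O)$ either belongs to $\mathcal O$ or has only foliations as minimizing laminations. This proves (ii).

Under the assumption of (iii), no minimizing lamination is a foliation, by Lemma~\ref{lem:force}(i). So the open set $\mathcal O$ contains every metric satisfying (Q), and it is dense. \qed

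\section{Proofs of Theorem~\ref{th:size} and Corollary~\ref{cor:torus}}\label{sec:size}

\subsection{Proof of Theorem~\ref{th:size}}

Let $\kappa$ be the stability constant. Fix $\varepsilon$ small in terms of $\kappa$ and $g$, and let $\eta$ be given by Lemma~\ref{lem:graph}.

\medskip
\noindent Claim. Let $x\in\hM$ and $N\ge10$, and let $E'\subset E$ be level sets with $\vol((E\setminus E')\cap B_N(x))<\eta$. Then the function $w$ of Lemma~\ref{lem:graph} satisfies $w\le Ce^{-cN}$ on $\partial E\cap B_2(x)$.
\medskip

Let $\zeta\ge0$ be Lipschitz, with compact support in $\partial E\cap B_{N-2}(x)$. By strict stability and \eqref{eq:weak},
\begin{align*}
\kappa\int\zeta^2w^2\le Q(\zeta w)&=\int w^2|\nabla\zeta|^2+Q(w,\zeta^2w)\\
&\le\int w^2|\nabla\zeta|^2+C\varepsilon\int\big(\zeta^2+|\nabla\zeta|^2\big)w^2 .
\end{align*}
Since $\varepsilon$ is small, $\int\zeta^2w^2\le C\int w^2|\nabla\zeta|^2$. So the numbers $Y_j=\int_{\partial E\cap B_j(x)}w^2$ satisfy $Y_j\le C(Y_{j+1}-Y_j)$ for $j\le N-4$. They are also bounded by $C\eta$ for $j\le N-3$. Hence $Y_3\le Ce^{-cN}$, and the pointwise estimate in Lemma~\ref{lem:graph} proves the claim.

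\medskip
Now sort the level sets $E$ according to the integer part of $\vol(E\cap B_N(x))/\eta$. There are at most $CN^k$ classes, and the claim applies to any two members of the same class. Thus $\hl\cap B_1(x)$ lies within distance $Ce^{-cN}$ of at most $CN^k$ hypersurfaces $\partial E\cap B_2(x)$. These have bounded area and curvature. Choose $N$ comparable to $|\log r|$ with $Ce^{-cN}\le r$, and cover $M$ by the projections of finitely many unit balls. This gives the volume estimate. The dimension is therefore at most $n-1$, and equality holds because $\lambda(u)$ contains a leaf.

Finally, apply the claim to $E=\{u\ge t\}$ and $E'=\{u>t\}$, for every $x$ and with $N\to\infty$. It shows that $\vol\{u=t\}$ is either zero or at least $\eta$. The map $p$ is injective on each set $\{u=t\}$, and values in different cosets of $\Gamma$ give disjoint images. So at most $\vol(M)/\eta$ cosets contain a value taken on a set of positive volume. Since $u$ is locally constant outside the null set $\hl$, the proof is complete. \qed

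\subsection{Proof of Corollary~\ref{cor:torus}}

By Remark~\ref{rem:D}, almost every class satisfies (D). For $F\in\mathcal D$, the set of pairs $(f,a)$ such that $F$ is not a regular direction for $(e^{2f}g_0,a)$ is Borel. Let $S'_F$ be the Borel set of those $f$ for which this happens for a set of classes of positive measure. By Lemma~\ref{lem:ae} and Fubini's theorem, $S'_F$ meets every line parallel to $F$ in a null set. Hence, for a prevalent $f$, Hypothesis (Q) holds for almost every $a$. The corollary follows from Theorems~\ref{th:crit} and~\ref{th:size}. \qed

\appendix
\section{Minimizing sets}

A function $v\in BV_{\rm loc}$ has \textit{least gradient} in an open set if it minimizes the total variation with respect to modifications with compact support in that set. A set $E\subset\hM$ is \textit{minimizing} if it minimizes perimeter in the same sense, or equivalently if $\mathbf 1_E$ has least gradient \cite{BDG69}. Sets are identified modulo null sets, and $\partial E$ is the support of $|d\mathbf 1_E|$. Recall that $n\le7$ and that $\hM$ covers a closed manifold. All constants below are uniform along a convergent sequence of metrics.

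\begin{thm}[\cite{Mi67,Gi84,Si83}]\label{th:gmt}\leavevmode
\begin{enumerate}
\item[(a)] An $L^1_{\rm loc}$ limit of functions of least gradient has least gradient.
\item[(b)] If $E$ is minimizing, then $\partial E$ is a smooth, properly embedded, stable minimal hypersurface, with area at most $C$ in every unit ball. If $x\in\partial E$, then $E$ and its complement have volume at least $c$ in $B_1(x)$.
\item[(c)] If $g_i\to g$ and $E_i$ is minimizing for $g_i$, then a subsequence converges in $L^1_{\rm loc}$ to a set $E$ that is minimizing for $g$. Moreover, $\partial E_i\to\partial E$ smoothly on compact sets, with multiplicity one.
\item[(d)] If $E'\subset E$ are minimizing, then a component of $\partial E'$ and a component of $\partial E$ are equal or disjoint.
\end{enumerate}
\end{thm}

By (c), minimizing boundaries have uniform bounds on the second fundamental form and its derivatives, and they have tubular neighbourhoods of uniform width.

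\begin{thm}[\cite{So86}, {\cite[Theorem A]{Bk1}}]\label{th:lam}
Consider a family of minimizing sets that is totally ordered by inclusion and whose boundaries have closed union. The components of these boundaries are the leaves of a lamination, and their inner unit normal is Lipschitz.
\end{thm}

If $z$ is a Lipschitz function on $\partial E$ with $|z|+|\nabla z|$ small, its \textit{normal graph} $y\mapsto\exp_y(z(y)\nu(y))$ has area element
\begin{equation}\label{eq:area}
1+\tfrac12\big(|\nabla z|^2-qz^2\big)+\mathcal R(y,z,\nabla z).
\end{equation}
Here $\mathcal R$ is smooth, with uniform bounds, and vanishes to third order at $(z,\nabla z)=0$. If the graph is minimal, the first variation formula therefore gives
\begin{equation}\label{eq:weak}
|Q(z,\varphi)|\le C\int\big(|z|+|\nabla z|\big)^2\big(|\varphi|+|\nabla\varphi|\big)
\end{equation}
for every compactly supported Lipschitz function $\varphi$.

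For an open set $O\subset\hM$, let $O_j$ denote the set of points at distance greater than $j$ from its complement.

\begin{lem}\label{lem:graph}
For every small $\varepsilon>0$ there is $\eta>0$ with the following property. Let $E'\subset E$ be minimizing, with $\vol((E\setminus E')\cap O)<\eta$. Then there is a function $0\le w\le\varepsilon$ on $\partial E\cap O_1$ whose normal graph lies in $\partial E'$. Inside $O_2$, the hypersurface $\partial E'$ coincides with this graph, and $E\setminus E'$ is the region between $\partial E$ and the graph. For $y\in\partial E\cap O_2$,
$$|\nabla w(y)|\le Cw(y),\qquad w(y)\le C\int_{\partial E\cap B_1(y)}w,$$
where $C$ does not depend on $\varepsilon$.
\end{lem}

\begin{proof}
Consider a sequence of such pairs for which the volume of the difference in a unit ball tends to zero. After deck transformations, Theorem~\ref{th:gmt}(c) shows that a subsequence of both boundaries converges smoothly in that ball, with multiplicity one, to the same hypersurface. This gives the graph, with $w$ small in $C^3$. We have $w\ge0$ because $E'\subset E$. Both $0$ and $w$ solve the minimal surface equation, so $w$ solves a linear, uniformly elliptic equation with uniformly Lipschitz coefficients. The Harnack inequality and the interior gradient estimate \cite{GT} give the two bounds.
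\end{proof}

\end{document}
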